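\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.7,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rH}{\mathrm H}
\newcommand{\rR}{\mathrm R}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Cohb}{\mathrm{Coh}^{\mathrm b}}
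\newcommand{\Cohh}{\mathrm{Coh}^\heartsuit}
\newcommand{\cTan}{\mathcal T_{\mathrm{an}}}
\newcommand{\cHom}{\mathcal H\mathrm{om}}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\an}{^{\mathrm{an}}}
\DeclareMathOperator{\An}{An}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A short proof of the GAGA theorems in derived complex geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Porta's Grauert and GAGA theorems for proper derived Artin stacks of arbitrary geometric level, starting from the classical theorems for complex spaces and schemes.
We first compute the analytification of a derived affine scheme, which shows that it is flat.
Next, we show that a separated analytic Artin stack has a coarse space, and deduce the direct image theorem.
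Finally, we obtain both GAGA theorems from one filtration, whose finiteness is a consequence of the Nullstellensatz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many moduli problems are represented by derived Artin stacks, while transcendental methods apply to their analytifications.
GAGA theorems allow one to pass between the two.
For derived Artin stacks of arbitrary geometric level they were proved by M.~Porta \cite{Por}, together with a derived form of Grauert's direct image theorem.

That proof has three parts.
The flatness of derived analytification is obtained from a study of the $\infty$-category of local analytic rings \cite[\S\S 4, 5, 9]{Por}.
A formal argument with $t$-structures then reduces the theorems to underived higher stacks.
Finally, the underived statements are quoted from the work of Porta and T.~Y.~Yu \cite{PY}, of which they are the main theorems.

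In this paper we keep the formal reduction and replace the other two parts by short direct arguments.
From \cite{Por,PY} we take only the definitions and the general formalism of stacks and sheaves.
No finiteness or comparison theorem for stacks, derived or not, is assumed.

\bigskip
\paragraph{\textbf{Main results}}

We prove the main theorem of \cite{Por} in its full generality.\footnote{See Theorems 1.3, 6.5, 7.1 and 7.2 there. In part (3) we follow Theorem 7.2; the introduction of \cite{Por} has a misprint in the right hand side.}

\begin{thm}[cf.\ Theorems \ref{thm:Grauert}, \ref{thm:GAGA1} and \ref{thm:GAGA2}] \label{thm:main}
Consider derived Artin stacks which are either analytic, or algebraic and locally almost of finite presentation over $\C$.
\begin{enumerate}
\item For a proper morphism $f \colon X \to Y$ of analytic stacks, $f_*$ sends $\Coh^-(X)$ into $\Coh^-(Y)$.
\item For a proper morphism $f \colon X \to Y$ of algebraic stacks, the square
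\[ \begin{tikzcd}
\Coh^-(X) \arrow{r}{(-)\an} \arrow{d}{f_*} & \Coh^-(X\an) \arrow{d}{f\an_*} \\
\Coh^-(Y) \arrow{r}{(-)\an} & \Coh^-(Y\an)
\end{tikzcd} \]
is well defined and commutes.
\item For an algebraic stack $X$ proper over $\C$, the functor $(-)\an \colon \Coh(X) \to \Coh(X\an)$ between the unbounded $\infty$-categories is an equivalence.
\end{enumerate}
\end{thm}

There are three simplifications.
The first, in Section \ref{sec:analytification}, concerns flatness.
If $\Spec A$ is a closed derived subscheme of $\mathbb A^n_\C$, we show directly that its analytification has structure sheaf $\cO_{\C^n} \otimes_{\C[z]} A$.
This formula replaces the theory of local analytic rings: their residue fields, the presentability of their $\infty$-category and the complements on pregeometries are not needed.

The second, in Sections \ref{sec:local} and \ref{sec:Grauert}, concerns part (1).
Instead of adapting the proof of Grauert's theorem to stacks, we apply the classical theorem to a coarse space.

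\begin{thm}[cf.\ Theorem \ref{thm:coarse}]
The set of points of a separated underived analytic Artin stack, equipped with the sheaf of holomorphic functions, is a Hausdorff complex space.
\end{thm}

Stabilizers are not assumed to be finite.
The proof uses the implicit function theorem and the maximum principle, and no functional analysis.

The third, in Section \ref{sec:GAGA}, concerns parts (2) and (3).
Let $p \colon P \to X$ be a proper surjection from a scheme onto a quasi-compact underived stack.
Starting from a coherent sheaf $\cF$, repeatedly replace $\cF$ by the kernel of the map $\cF \to p_*p^*\cF$, formed with underived functors.
This process reaches zero in finitely many steps, both on $X$ and on $X\an$ (Proposition \ref{prop:filtration}).
The algebraic case gives (2) and the analytic case gives (3).
There is no noetherian induction, no generic flatness, no descent along $p$ and no algebraization of supports.

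\bigskip
\paragraph{\textbf{Relation to other works}}

The closest works are \cite{Por} and \cite{PY}, and we know of no other proof of Theorem \ref{thm:main} in this generality.
The reduction to the heart, the use of internal homs for full faithfulness and the passage to unbounded complexes follow \cite{Por}.
So does the idea of combining cell attachments with Lurie's theorem on closed immersions, which is applied there to stalks.
Induction on the geometric level comes from \cite{PY}.

The map $\cF \to p_*p^*\cF$ is the basis of Grothendieck's d\'evissage \cite{EGA,SGA1}, which was carried over to Artin stacks by Olsson \cite{Ols} and Conrad \cite{Con}.
The fact that its iteration terminates is an elementary relative of the Nullstellensatz with nilpotents of Eisenbud and Hochster \cite{EH}, and of the descendability of $h$-covers \cite[\S 11]{BhS}.
Coarse spaces were used in a proof of GAGA for Deligne--Mumford stacks by To\"en \cite[\S 5.2]{Toe}.
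Our construction of them combines slicing, familiar from Keel and Mori \cite{KM} and from proper Lie groupoids \cite{Wei}, with the argument of the rigidity lemma \cite[Proposition 6.1]{GIT}.

Other approaches to GAGA are due to Hall \cite{Hal} and to Clausen and Scholze \cite{CS}; see also \cite{Wan}.
Their GAGA theorems concern schemes or algebraic spaces, and so bear on the classical case from which we start.

\bigskip
\paragraph{\textbf{Notations and conventions}}

As in \cite{Por}, grading is homological.
Thus $\Coh^-$ consists of the coherent $\cF$ with $\pi_i\cF = 0$ for $i \gg 0$, and $\Coh_{\le 0}$ of those with $\pi_i \cF = 0$ for $i>0$.
The heart is denoted by $\Cohh$.
Functors on sheaves are derived, and $\rR^if_* = \pi_{-i}f_*$.
Fiber products of underived stacks are taken among underived stacks.
Complex spaces may be nonreduced.
For a derived analytic space $Z$, we write $\cO_Z$ for the sheaf of derived rings underlying its analytic structure.

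\section{Review of derived Artin stacks} \label{sec:review}

\subsection{Proper morphisms}

From now on a \emph{stack} is a derived Artin stack, algebraic or analytic, as in Theorem \ref{thm:main}.
Its truncation is denoted by $\trunc X$.
The $(-1)$-geometric stacks are the derived affine schemes, respectively the derived Stein spaces, and a \emph{chart} is a smooth morphism from one of these.
Every morphism of stacks is $n$-representable for some $n \ge -1$.
For $n \ge 0$, the diagonal of an $n$-representable morphism is $(n-1)$-representable.
We write $X_S$ for $X \times_Y S$.

For an underived analytic stack $X$, let $|X|$ be the set of equivalence classes of its $\C$-points.
It has a topology for which charts induce open continuous maps, and its open subsets correspond to open substacks.
We call a continuous map to a locally compact Hausdorff space \emph{proper} if preimages of compact sets are quasi-compact.
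Such a map is closed.

\begin{defin} \label{def:proper}
A morphism $f \colon X \to Y$ of underived stacks is \emph{weakly proper} if $Y$ is covered by charts $S$ such that:
\begin{itemize}
\item in the algebraic case, $X_S$ receives a surjective $S$-morphism from a proper $S$-scheme;
\item in the analytic case, $|X_S| \to S$ is proper.
\end{itemize}
It is \emph{proper} if $f$ and all its iterated diagonals are weakly proper.
A morphism of derived stacks is \emph{proper} if its truncation is.
\end{defin}

These notions are stable under base change, and the diagonal of a proper morphism is proper.
The analytic condition holds for every Stein space $S$ over $Y$ once it holds for a covering by charts, because it is local on $S$ and $|X_{S'}| = |X_S| \times_S S'$.

\begin{rem}
Every morphism which is proper in the sense of \cite[Definition 4.8]{PY}, the notion used in \cite{Por}, satisfies Definition \ref{def:proper}.
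That definition also imposes weak properness on all iterated diagonals.
In the algebraic case it includes the covering by a proper scheme.
In the analytic case it asks, following Kiehl, for a finite atlas of $X_S$ which is relatively compact over $S$ in a second atlas.
The preimage of a compact subset of $S$ is then the image of finitely many compact subsets of the second atlas.
\end{rem}

\subsection{Coherent sheaves} \label{subsec:sheaves}

We use the formalism of \cite[\S 5.1]{PY}.
An $\cO_X$-module is a sheaf of modules on the site of charts of $X$.
It is \emph{coherent} if its restrictions to charts have coherent homotopy sheaves and are compatible with smooth pullback.
Thus $\Coh(X)$ is obtained from the $\infty$-categories $\Coh(U)$ of the charts by smooth descent.
We need three formal facts.

\begin{enumerate}
\item[(a)] The category $\Cohh(X)$ is closed under kernels, cokernels and extensions among discrete $\cO_X$-modules, and the $t$-structure on $\Coh(X)$ is left and right complete.
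Since smooth pullbacks are $t$-exact, both statements reduce to charts.
There they are standard; for completeness on a Stein space one uses that it has locally finite covering dimension.

\item[(b)] The direct image is given by $(f_*\cF)(S) = \Gamma(X_S,\cF)$.
It is right adjoint to $f^*$, preserves objects concentrated in degrees $\le 0$, is compatible with composition and with restriction to charts of $Y$, and can be computed by \v Cech descent on $X$.
On schemes and complex spaces it gives the usual higher direct images.

\item[(c)] For $j \colon \trunc X \to X$, the functor $j_*$ is $t$-exact, preserves coherence, and identifies $\Cohh(\trunc X)$ with $\Cohh(X)$.
Indeed, on a chart $U$ it is restriction of scalars along $\cO_U \to \pi_0\cO_U$, and these two rings have the same discrete modules.
This description is compatible with smooth pullback because smooth morphisms are flat.
\end{enumerate}

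\subsection{Results on spaces}

Besides elementary facts of local analytic geometry and of derived commutative algebra, we use the following four theorems.

\begin{thm}[Grauert {\cite{Gra}, \cite[Chapter III]{BS}}] \label{thm:classical_Grauert}
Let $g \colon Z \to T$ be a morphism of Hausdorff complex spaces and $\cF$ a coherent sheaf whose support is proper over $T$.
Then the sheaves $\rR^ig_*\cF$ are coherent and commute with smooth base change.\footnote{A smooth morphism is locally a projection $T \times \C^d \to T$. By the theorem on formal functions \cite[Theorem III.3.1]{BS}, both sides of the base change map have completed stalk $\lim_k \rH^i(Z,\cF/\fm_t^k\cF) \otimes_\C \C[z]/(z)^k$ at $(t,0)$.}
\end{thm}

\begin{thm}[Serre, Grothendieck {\cite{Ser,EGA}, \cite[Expos\'e XII]{SGA1}}] \label{thm:classical_GAGA}
For a scheme $Z$ of finite type over $\C$, the morphism $Z\an \to Z$ is flat.
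Higher direct images of coherent sheaves under proper morphisms of such schemes are coherent, and commute with flat base change and with analytification.
If $Z$ is proper, then $\Cohh(Z) \simeq \Cohh(Z\an)$.
\end{thm}

\begin{thm}[Cartan {\cite{Car}, \cite[\S 49A]{KK}}] \label{thm:Cartan}
The quotient of a Hausdorff complex space by a finite group, equipped with the sheaf of invariant functions, is a Hausdorff complex space, and the quotient map is finite.
\end{thm}

Recall that derived analytic spaces form a full subcategory of the $\infty$-category of $\cTan$-structured $\infty$-topoi.

\begin{thm}[Lurie {\cite[Propositions 11.12 and 12.10]{DAGIX}}] \label{thm:Lurie}
Let $Y \to X$ be a closed immersion and $X' \to X$ any morphism of derived analytic spaces.
The fiber product $Y'$ in $\cTan$-structured $\infty$-topoi is a derived analytic space.
It is closed in $X'$, its underlying $\infty$-topos is the preimage of that of $Y$, and $\cO_{Y'} \simeq \cO_{X'} \otimes_{\cO_X} \cO_Y$, where inverse images are understood.
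\end{thm}

\section{Analytification functor} \label{sec:analytification}

For a derived $\C$-algebra $A$, write $\An(A)$ for $(\Spec A)\an$.
By the universal properties of the spectrum and of the relative spectrum \cite[\S\S 2.1, 2.2]{DAGV}, this is the $\cTan$-structured $\infty$-topos representing
\[ Z \longmapsto \Map(A,\Gamma(Z,\cO_Z)). \]
In particular, $\An$ turns colimits into limits, and $\An(\C[z]) = \C^n$ for $z = (z_1,\dots,z_n)$.

\begin{prop} \label{prop:flat}
Let $A$ be almost of finite presentation, let $\C[z] \to A$ be surjective on $\pi_0$, and let $V \subset \C^n$ be the corresponding zero set.
Then $\An(A)$ is a derived Stein space with underlying space $V$, and
\[ \cO_{\An(A)} \simeq (\cO_{\C^n} \otimes_{\C[z]} A)|_V. \]
Its truncation is the classical analytification of $\Spec \pi_0A$, and $\An(A) \to \Spec A$ is flat.
\end{prop}

\begin{proof}
Call a morphism $B \to B'$ \emph{good} if $i \colon \An(B') \to \An(B)$ is a closed immersion of derived analytic spaces and $\cO_{\An(B)} \otimes_B B' \to i_*\cO_{\An(B')}$ is an equivalence.
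Good morphisms are stable under composition.
By Theorem \ref{thm:Lurie}, they are stable under pushout along any $B \to D$ for which $\An(D)$ is a derived analytic space.

Let $\Lambda_k$ be the free derived algebra on one generator of degree $k$.
We claim that the augmentation $\Lambda_k \to \C$ is good.
For $k=0$ it corresponds to the inclusion of the origin in the line, and the claim is clear.
If it holds for $k$, then the pushout $\C \to \C \otimes_{\Lambda_k} \C = \Lambda_{k+1}$ is good.
Hence $\An(\Lambda_{k+1})$ is a point with ring $\Lambda_{k+1}$, which gives the claim for $k+1$.

Now $A$ is the colimit of a sequence $\C[z] = A_0 \to A_1 \to \cdots$ of pushouts of these augmentations.
Indeed, if the fiber of $A_j \to A$ is $k$-connective, its $\pi_k$ is a finitely generated $\C[z]$-module, and killing generators one at a time makes the fiber $(k+1)$-connective.
Each $\C[z] \to A_j$ is therefore good.
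For $j \gg 0$, it follows that $\An(A_j)$ is $V$ with a $\cTan$-structure $\cO_j$ whose underlying ring is $(\cO_{\C^n} \otimes_{\C[z]} A_j)|_V$.
Filtered colimits in an $\infty$-topos commute with finite limits, so they preserve $\cTan$-structures and local morphisms.
Hence $\An(A) = \lim \An(A_j) = (V,\colim \cO_j)$, which proves the formula.

Since $\cO_{\C^n}$ is flat over $\C[z]$, the formula shows that $\pi_i\cO_{\An(A)}$ is the classical analytification of the finitely generated $\pi_0A$-module $\pi_iA$.
Together with the flatness statement in Theorem \ref{thm:classical_GAGA}, this gives the remaining assertions.
\end{proof}

Thus analytification of derived affine schemes preserves finite limits, truncations, smooth morphisms and coverings.
As in \cite[\S\S 2 and 6]{PY}, it extends by colimits to stacks, and the extension preserves atlases, fiber products, truncations and surjections.
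Pullback on charts defines $(-)\an \colon \Coh(X) \to \Coh(X\an)$, which is $t$-exact by Proposition \ref{prop:flat}.
When $\cF$ and $f_*\cF$ are coherent, pullback of sections gives the comparison morphism
\[ \eta_f \colon (f_*\cF)\an \longrightarrow f\an_*(\cF\an). \]
Consider the following properties of a morphism $f \colon X \to Y$.
\begin{enumerate}
\item[(C)] For every $\cF \in \Coh^-(X)$, the sheaf $f_*\cF$ belongs to $\Coh^-(Y)$.
\item[(G)] The morphism $f$ is algebraic, it satisfies (C), and $\eta_f$ is an equivalence for every $\cF \in \Coh^-(X)$.
\end{enumerate}
Both are stable under composition and can be checked on a covering of $Y$ by charts.

\begin{lem} \label{lem:reduction}
It suffices to check \textup{(C)} or \textup{(G)} for $\cF \in \Cohh(X)$.
If $\trunc f$ has one of these properties, then so does $f$.
\end{lem}

\begin{proof}
By \S\ref{subsec:sheaves}(b) and the $t$-exactness of analytification, the sheaves $\pi_i f_*\cF$ and $\pi_i f\an_*(\cF\an)$ depend only on $\tau_{\ge i}\cF$.
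This is a finite extension of shifts of objects of the heart, whence the first assertion.

Every object of the heart has the form $j_*\cG$ with $j \colon \trunc X \to X$, and $f_*j_* \simeq j_*(\trunc f)_*$.
The morphisms $j$ satisfy (C) by \S\ref{subsec:sheaves}(c).
In the algebraic case they satisfy (G), because $\cO_{\An(A)} \otimes_A \pi_0A \simeq \cO_{\An(\pi_0A)}$ by Proposition \ref{prop:flat}.
The second assertion follows.
\end{proof}

\section{Local theory} \label{sec:local}

In this section stacks are analytic and underived.
We call $X$ \emph{weakly separated} if $|V \times_X W| \to V \times W$ is proper for all Stein spaces $V$ and $W$ over $X$.

\begin{thm} \label{thm:coarse}
Let $X$ be weakly separated, and let $M$ be the space $|X|$ equipped with the sheaf of holomorphic functions on open substacks.
Then $M$ is a Hausdorff complex space.
Moreover, $X$ is covered by charts $U$, each with an action of a finite group $G$, such that $U \to M$ identifies $U/G$ with an open subspace of $M$.
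\end{thm}

The proof needs two lemmas.
For a chart $a \colon V \to X$, put $R = V \times_X V$ and let $s,t \colon R \to V$ be the two smooth projections.
For $u \in V$, the stack $R_u = s^{-1}(u) = \{u\} \times_X V$ is smooth over $\C$.
The map $t \colon |R_u| \to V$ is proper, and its image is the set $a^{-1}(a(u))$.

\begin{lem} \label{lem:slice}
For every $x \in |X|$ there is a chart $a \colon V \to X$, with $V$ locally closed in some $\C^N$, such that the set $a^{-1}(x)$ is a single point.
\end{lem}

\begin{proof}
Among the charts $V$ whose image contains $x$ and which are locally closed in some $\C^N$, choose one with $N$ minimal.
Pick $u \in a^{-1}(x)$.
We claim that $t = (t_1,\dots,t_N)$ is locally constant on $|R_u|$.

Otherwise there are a chart $Z \to R$, an index $j$ and a point $w$ of the manifold $Z_u = Z \times_R R_u$ at which $t_j|_{Z_u}$ has nonzero differential.
Let $H \subset V$ be the hyperplane section $z_j = t_j(w)$, and let $Z_H \subset Z$ be its preimage under $t$.
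By the implicit function theorem, $s \colon Z_H \to V$ is smooth at $w$.
Hence so is $at \simeq as \colon Z_H \to X$.
Since $t \colon Z_H \to H$ is smooth and smoothness is smooth-local on the source, $H \to X$ is smooth near $t(w)$.
A Stein neighborhood of $t(w)$ in $H$ is then a chart through $x$ which lies in $\C^{N-1}$, a contradiction.

A proper locally constant map to $V$ has discrete image.
So $u$ is isolated in $a^{-1}(x)$, and it remains to shrink $V$.
\end{proof}

\begin{lem} \label{lem:rigidity}
Let $V$ be as in Lemma \ref{lem:slice}, with $a^{-1}(x) = \{u\}$.
Then $|R_u|$ has finitely many connected components.
Each component $C$ has an open neighborhood $\Omega_C$ in $R$ on which $t = g_C \circ s$, for some holomorphic germ $g_C \colon (V,u) \to (V,u)$.
\end{lem}

\begin{proof}
The proper map $t$ sends $|R_u|$ to $u$, so $|R_u|$ is quasi-compact.
It is locally connected because its charts are manifolds.
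Thus it has finitely many components.
A holomorphic function on a component $C$ is constant, since the set where it takes a given value of maximal modulus is closed, and is open by the maximum principle on charts.

As $s$ is smooth, it has a section $\sigma$ near $u$ with $\sigma(u) \in C$.
Put $g_C = t\sigma$.
Let $h$ be a coordinate of the $\C^N$-valued function $t - g_Cs$, which is defined near $C$.
Then $\sigma^*h = 0$.
Let $\fm$ be the ideal of $u$ in $V$, and suppose that $h \in \fm^k\cO_R$ along $C$, where $\cO_V$ acts through $s$.
This is trivially true for $k=0$.
By flatness of $s$,
\[ \fm^k\cO_R/\fm^{k+1}\cO_R \simeq (\fm^k/\fm^{k+1}) \otimes_\C \cO_{R_u}. \]
The class of $h$ is therefore a holomorphic map from $C$ to the vector space $\fm^k/\fm^{k+1}$.
It is constant and vanishes at $\sigma(u)$, so $h \in \fm^{k+1}\cO_R$ along $C$.
By induction and Krull's intersection theorem on charts, $h$ vanishes in a neighborhood of $C$.
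\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
For charts $V$ and $W$, the pairs of points with the same image in $|X|$ form the image of $|V \times_X W|$, which is closed in $V \times W$.
Since charts are open maps, $|X|$ is Hausdorff.

Fix $x \in |X|$ and keep the notation of the lemmas.
Let $G$ be the monoid of germs $g \colon (V,u) \to (V,u)$ such that $ag \simeq a$ near $u$.
These are exactly the germs $t\sigma$, for $\sigma$ a section of $s$ near $u$.
If $\sigma(u) \in C$, then $t\sigma = g_Cs\sigma = g_C$.
So $G$ is the finite set of the germs $g_C$.
Each $g_C^*$ is injective on $\cO_{V,u}$, because $t = g_Cs$ and $t$ is flat.
A finite monoid of injective maps is a group, so $G$ is a group.

The map $(s,t) \colon |R| \to V \times V$ is closed, and its fiber over $(u,u)$ lies in $\bigcup_C \Omega_C$.
Hence $U \times_X U \subset \bigcup_C \Omega_C$ for every small neighborhood $U$ of $u$.
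Take for $U$ the intersection of the $G$-translates of a small Stein neighborhood.
Then $U$ is Stein, $G$ acts on it, and:
\begin{enumerate}
\item[(i)] $ag \simeq a$ on $U$ for every $g \in G$;
\item[(ii)] locally on $U \times_X U$, we have $t = gs$ for some $g \in G$.
\end{enumerate}
So two points of $U$ have the same image in $|X|$ if and only if they lie in the same orbit, and $U/G$ is homeomorphic to the open set $a(U)$.
A function $h$ on a $G$-stable open subset of $U$ descends to $X$ if and only if $s^*h = t^*h$.
By (i) and (ii), this means that $h$ is $G$-invariant.
Thus $a(U) \subset M$ is isomorphic to $U/G$ as a ringed space, and Theorem \ref{thm:Cartan} concludes the proof.
\end{proof}

\section{Grauert theorem for derived analytic stacks} \label{sec:Grauert}

\begin{thm} \label{thm:Grauert}
Every proper morphism $f \colon X \to Y$ of analytic stacks satisfies \textup{(C)}.
\end{thm}

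\begin{proof}
By Lemma \ref{lem:reduction} we may work with underived stacks.
Let $f$ be $n$-representable.
We argue by induction on $n$, and may assume that $Y$ is Stein.
The case $n=-1$ is Theorem \ref{thm:classical_Grauert}.

Let $n \ge 0$.
The diagonal $\Delta_f$ is proper and $V \times_Y W$ is closed in $V \times W$, so $X$ is weakly separated.
Let $M$ be the complex space of Theorem \ref{thm:coarse}.
Every morphism from a Stein space to $X$ induces a morphism of $\C$-ringed spaces to $M$, and this defines $c \colon X \to M$.
Likewise $f$ induces $\bar f \colon M \to Y$, with $f = \bar f c$.
Since $M$ has underlying space $|X|$, the map $\bar f$ is proper, and it satisfies (C) by Theorem \ref{thm:classical_Grauert}.

It remains to show that $c_*\cF$ is coherent for $\cF \in \Cohh(X)$.
This is local on $M$, so we may assume that $M = U/G$ for a surjective chart $U \to X$.
The diagonal over $Y$ is still proper and $(n-1)$-representable.
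Let $U_\bullet$ be the \v Cech nerve of $U \to X$.
The morphism $c_k \colon U_k \to M$ factors as
\[ U_k = U \times_X \cdots \times_X U \xrightarrow{\ \delta\ } U \times_Y \cdots \times_Y U \xrightarrow{\ \mathrm{pr}_0\ } U \longrightarrow M. \]
Here $\delta$ is a composite of base changes of the diagonal, so $\delta_*(\cF|_{U_k})$ is coherent by induction.
Its homotopy sheaves are supported on the set of tuples lying in a single $G$-orbit, which is finite over $M$.
By Theorem \ref{thm:classical_Grauert}, $c_{k*}(\cF|_{U_k})$ is coherent.
The first quadrant spectral sequence
\[ E_1^{k,l} = \rR^lc_{k*}(\cF|_{U_k}) \Longrightarrow \rR^{k+l}c_*\cF \]
and \S\ref{subsec:sheaves}(a) now show that $c_*\cF$ is coherent.
\end{proof}

\section{GAGA theorems} \label{sec:GAGA}

\subsection{A finite filtration}

The next proposition holds, with the same proof, for algebraic and for analytic stacks.

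\begin{prop} \label{prop:filtration}
Let $p \colon P \to X$ be a surjective morphism of underived stacks, with $X$ quasi-compact.
Suppose that $\rR^0p_*$ sends $\Cohh(P)$ into $\Cohh(X)$.
Then every $\cF \in \Cohh(X)$ has a finite filtration by coherent subsheaves
\[ \cF = \cF_0 \supset \cF_1 \supset \cdots \supset \cF_r = 0 \]
such that each $\cF_i/\cF_{i+1}$ embeds in $\rR^0p_*\cG_i$ for some $\cG_i \in \Cohh(P)$.
\end{prop}

\begin{proof}
Define recursively
\[ \cG_i = \pi_0(p^*\cF_i), \qquad \cF_{i+1} = \ker(\cF_i \to \rR^0p_*\cG_i). \]
We must show that $\cF_r = 0$ for large $r$.
By adjunction, the inclusion $\cF_{i+1} \to \cF_i$ becomes zero after applying $\pi_0p^*$.
Every $\C$-point of $X$ lifts to $P$, so this inclusion induces zero on the ordinary fiber at every $\C$-point.

Let $u$ be a $\C$-point of a chart $U$.
The stalk $\cF_u$ has a finite filtration whose quotients have the form $\cO_{U,u}/\mathfrak p$ with $\mathfrak p$ prime.
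After shrinking $U$, it extends to a filtration
\[ \cF|_U = \cE_0 \supset \cdots \supset \cE_r = 0, \qquad \cE_i/\cE_{i+1} \simeq \cO_{Z_i}. \]
We may assume that the closed subspaces $Z_i$ are reduced, since reducedness is an open condition.
Suppose that $\cF_i|_U \subset \cE_i$.
The composite
\[ \cF_{i+1}|_U \to \cF_i|_U \to \cE_i \to \cO_{Z_i} \]
is zero on all fibers, so its image consists of functions vanishing at every $\C$-point of $Z_i$.
By the Nullstellensatz it is zero, that is, $\cF_{i+1}|_U \subset \cE_{i+1}$.
By induction $\cF_r|_U = 0$.
Finitely many such charts cover $X$.
\end{proof}

By a \emph{homological functor} we mean a sequence of functors $T_i(\cF) = T_0(\cF[-i])$ to an abelian category which turns fiber sequences into long exact sequences.

\begin{cor} \label{cor:vanishing}
Suppose moreover that $p$ satisfies \textup{(C)}.
Let $T_* \colon \Coh^-(X) \to \cA$ be a homological functor such that $T_i$ vanishes on $\Coh_{\le 0}(X)$ for $i>0$.
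If $T_*(p_*\cG) = 0$ for all $\cG \in \Cohh(P)$, then $T_* = 0$.
\end{cor}

\begin{proof}
Otherwise, let $m$ be the largest integer such that $T_m$ is nonzero on $\Coh_{\le 0}(X)$.
By maximality, $T_m$ is left exact on the heart.
For $\cF \in \Coh_{\le 0}(X)$, both $T_m$ and $T_{m+1}$ vanish on $\tau_{\le -1}\cF$, so that
\begin{equation} \label{eq:top}
T_m(\pi_0\cF) \simeq T_m(\cF).
\end{equation}
In particular, $T_m$ vanishes on the sheaves $\rR^0p_*\cG$.
Being left exact, it vanishes on their coherent subsheaves and on extensions of those.
By Proposition \ref{prop:filtration} it vanishes on the heart.
By \eqref{eq:top} it vanishes on $\Coh_{\le 0}(X)$, a contradiction.
\end{proof}

\subsection{Comparison of direct images}

\begin{thm} \label{thm:GAGA1}
Every proper morphism $f \colon X \to Y$ of algebraic stacks satisfies \textup{(G)}, and $f\an$ satisfies \textup{(C)}.
\end{thm}

\begin{proof}
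By Lemma \ref{lem:reduction} we may work with underived stacks.
Let $f$ be $n$-representable.
We prove (G) by induction on $n$.
We may assume that $Y = \Spec A$ and that there is a surjection $p \colon P \to X$ from a proper $Y$-scheme.
In particular, $X$ is quasi-compact.
If $n=-1$, then $f$ is a proper morphism of schemes and Theorem \ref{thm:classical_GAGA} applies.

Let $n \ge 0$, and factor $p$ as
\begin{equation} \label{eq:graph}
P \longrightarrow P \times_Y X \longrightarrow X.
\end{equation}
The first morphism is a base change of $\Delta_f$, so it satisfies (G) by induction.
Over each chart of $X$, the second is a proper morphism of schemes, so it satisfies (G) by Theorem \ref{thm:classical_GAGA}.
Hence $p$ satisfies (G).
So does $fp$, again by Theorem \ref{thm:classical_GAGA}.

We apply Corollary \ref{cor:vanishing} to three functors.
The first is $\pi_i\Gamma(X,\cF)$, with values in the quotient of the category of $A$-modules by the Serre subcategory of finitely generated modules.
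The second, for a smooth $A$-algebra $A'$, is
\[ \pi_i \fib\bigl( A' \otimes_A \Gamma(X,\cF) \to \Gamma(X_{A'},\cF) \bigr). \]
Both vanish on $\Coh_{\le 0}(X)$ for $i>0$.
Both vanish on $p_*\cG$ for all $i$, because $f_*p_*\cG = (fp)_*\cG$ is coherent.
Hence both are zero, which says that $f$ satisfies (C).

The third is $\pi_i\fib(\eta_f)$, which also vanishes on $\Coh_{\le 0}(X)$ for $i>0$.
The morphism $\eta_{fp}$ is the composite
\[ (f_*p_*\cG)\an \xrightarrow{\ \eta_f\ } f\an_*\bigl((p_*\cG)\an\bigr) \xrightarrow{\ f\an_*\eta_p\ } f\an_*p\an_*(\cG\an). \]
Since $p$ and $fp$ satisfy (G), this functor vanishes on $p_*\cG$.
Hence it is zero, and $f$ satisfies (G).

Finally, $|X\an|$ is the image of $P\an$, which is proper over $Y\an$.
So $f\an$ is weakly proper.
The same argument applies to the iterated diagonals.
Thus $f\an$ is proper, and it satisfies (C) by Theorem \ref{thm:Grauert}.
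\end{proof}

\subsection{Comparison of coherent sheaves}

\begin{thm} \label{thm:GAGA2}
If the algebraic stack $X$ is proper over $\C$, then $(-)\an \colon \Coh(X) \to \Coh(X\an)$ is an equivalence.
\end{thm}

\begin{proof}
\emph{Step 1: the functor is fully faithful on $\Cohb(X)$.}
Let $\cF,\cG \in \Cohb(X)$, with $\cG$ in degrees $\le b$.
We claim that on a chart $\Spec A$ the sheaf $\cHom(\cF,\cG)$ lies in $\Coh^-$, and that its formation commutes with flat pullback.
This is clear if $\cF$ is replaced by a perfect module.
In general, since $A$ is noetherian, for every $m$ there is a morphism from a perfect module to $\cF$ with $m$-connective cofiber.
The contribution of that cofiber to $\cHom$ lies in degrees $\le b-m$, before and after flat pullback.
Letting $m$ grow proves the claim.

By Proposition \ref{prop:flat}, we obtain $\cHom(\cF,\cG) \in \Coh^-(X)$ and
\[ \cHom(\cF,\cG)\an \simeq \cHom(\cF\an,\cG\an). \]
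Theorem \ref{thm:GAGA1} for $X \to \Spec \C$ shows that $\cHom(\cF,\cG)$ and $\cHom(\cF\an,\cG\an)$ have the same global sections, as required.

\emph{Step 2: it is essentially surjective on the heart.}
Call an object of $\Cohh(X\an)$ \emph{algebraic} if it comes from $\Cohh(X)$.
By Step 1 and $t$-exactness, kernels of morphisms between algebraic sheaves are algebraic, and so are extensions of algebraic sheaves.

Identify the two hearts with those of the truncations, and choose a surjection $p \colon P \to \trunc X$ from a proper scheme.
It satisfies (G), by \eqref{eq:graph} and Theorem \ref{thm:GAGA1}.
Every coherent sheaf on $P\an$ has the form $\cG\an$ by Theorem \ref{thm:classical_GAGA}, and
\[ \rR^0p\an_*(\cG\an) \simeq (\rR^0p_*\cG)\an \]
is coherent and algebraic.
Since $P\an$ is compact, Proposition \ref{prop:filtration} applies to $p\an$.
Thus every object of $\Cohh(X\an)$ has a finite filtration whose quotients embed in algebraic sheaves.

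It is therefore enough to show that a coherent subsheaf $\cN$ of an algebraic sheaf $\cE$ is algebraic.
Take such a filtration of $\cE/\cN$.
Its preimage is a chain
\[ \cE = \cE_0 \supset \cE_1 \supset \cdots \supset \cE_r = \cN, \qquad \cE_{i+1} = \ker(\cE_i \to \cH_i), \]
with each $\cH_i$ algebraic.
By induction every $\cE_i$ is algebraic, and so is $\cN$.

\emph{Step 3: unbounded complexes.}
By Steps 1 and 2, the essential image of $\Cohb(X)$ is a stable full subcategory containing the heart.
So $\Cohb(X) \to \Cohb(X\an)$ is a $t$-exact equivalence.
It restricts to equivalences between the subcategories $\Coh_{[-n,n]}$ of objects in degrees $-n,\dots,n$, compatibly with truncation.
Both $t$-structures are left and right complete, and therefore
\[ \Coh(X) \simeq \lim_n \Coh_{[-n,n]}(X) \simeq \lim_n \Coh_{[-n,n]}(X\an) \simeq \Coh(X\an). \qedhere \]
\end{proof}

\end{document}
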